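\documentclass[10pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,palatino}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\HB}{\mathbf{H}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\un}{\underline}
\newcommand{\ot}{\otimes}
\newcommand{\co}{\colon}
\newcommand{\simto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ob}{Ob}
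\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Elias and Lauda describing the trace of the Hecke category of any Coxeter group, and of any fibred strictly object-adapted cellular category. The characters of the cell modules detect the trace, and for the Hecke category their generating function is the required ring isomorphism.
\end{abstract}

\title{Cell characters and the trace of the Hecke category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
\label{sec-intro}

A category can be decategorified in more than one way. The Grothendieck group records relations between objects, while the trace also retains information about endomorphisms. For categories arising in representation theory the trace is often a familiar algebra. Categorified quantum groups give current algebras \cite{BHLZ,BHLW}, and Heisenberg categories give $W$-algebras \cite{CLLS}.

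Let $\CC$ be a small category, linear over a commutative ring $\Bbbk$. Its \emph{trace} is
\[
\Tr(\CC)=\Big(\bigoplus_{X\in\Ob(\CC)}\End(X)\Big)\Big/\operatorname{span}\{fg-gf \mid f\co X\to Y,\ g\co Y\to X\}.
\]
We write $[f]$ for the class of $f$. If $\CC$ is monoidal, the trace is a ring with $[f][g]=[f\ot g]$. Passing to the additive Karoubi envelope $\dot\CC$ does not change the trace \cite[\S 3]{BHLZ}, so there is a \emph{Chern character} $[\dot\CC]\to\Tr(\CC)$, $[X]\mapsto[1_X]$, defined on the split Grothendieck group. A category with graded morphism spaces comes in two versions.
\begin{itemize}
\item In $\CC^*$ we allow morphisms of every degree.
\item In $\CC$ we adjoin shifts $X(k)$, and a morphism $X(k)\to Y(l)$ is a morphism $X\to Y$ of degree $l-k$. Then $\Tr(\CC)$ is a $\Bbbk[v^{\pm1}]$-module, with $v$ acting by the shift $(1)$.
\end{itemize}

Our subject is the Hecke category $\DC$ of a Coxeter system $(W,S)$ and a realization $\hg$ over $\Bbbk$. This is the diagrammatic form, due to Elias and Williamson \cite{EW}, of the category of Soergel bimodules \cite{Soe}. Let $\HB$ be the Hecke algebra and $R$ the polynomial ring of $\hg$. Elias and Lauda \cite{EL} proved that there are ring isomorphisms
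\begin{equation}\label{main}
\Tr(\DC)\cong\HB\ot_\ZM\Bbbk,\qquad\qquad \Tr(\DC^*)\cong\ZM[W]\ltimes R .
\end{equation}
They did so by computing the trace of any fibred strictly object-adapted cellular category (fibred SOACC). It is easy to find a spanning set for such a trace, and the work lies in showing that it satisfies no relations. In \cite{EL} one iterates a rewriting procedure on endomorphisms, and checks by a double induction on cells that the outcome is the same for $fg$ and $gf$. The ring structure is then obtained from Soergel's categorification theorem, which rests on the classification of indecomposable objects. Gorsky, Hogancamp and Wedrich \cite{GHW} later found a different proof for Soergel bimodules over $\mathbb C$, using dg categories and Rouquier complexes. Their method also gives the higher Hochschild homology, which we do not consider.

In this paper we write down the isomorphisms \eqref{main} directly. Each cell $\lambda$ has a cell module, and we let $\chi_\lambda(f)$ be the ordinary matrix trace of $f$ on it. The identity $\chi_\lambda(fg)=\chi_\lambda(gf)$ is then linear algebra, and the $\chi_\lambda$ are unitriangular on the spanning set. This computes the trace of a fibred SOACC (Proposition \ref{prop-trace}). For the Hecke category the second isomorphism in \eqref{main} is
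\[
[f]\longmapsto\sum_{w\in W}\chi_w(f)\,w,
\]
and the first is given by the same formula with graded traces. These are Theorems \ref{thm1} and \ref{thm2}. Apart from the defining relations of $\DC$, the only input is the double leaves theorem of \cite{EW}, which is also the starting point of \cite{EL}. We need neither the categorification theorem nor any information about indecomposable objects, and $\Bbbk$ need not be complete or local. Two complements, not used in proving \eqref{main}, recover the statements of \cite{EL} about the Chern character (Proposition \ref{prop-chern}) and about the action on the center (Theorem \ref{thm3}).

The ingredients have a long history. The axioms, the spanning argument and the deduction of Theorem \ref{thm3} come from \cite{EL}. Cell modules are due to Graham and Lehrer \cite{GL}; see \cite{Bru} for their analogues in a setting close to ours. Bounding a cocenter from below by characters is a classical device. Our map on $\Tr(\DC)$ is the diagrammatic character of \cite[\S 6]{EW}, with ranks replaced by traces. The proof of Proposition \ref{prop-chern} is a form of the usual exact sequence in $K_0$ attached to an idempotent; compare \cite[\S 2]{BSW}. A categorification theorem free of completeness assumptions was proved by other means in \cite{ARV}.

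\section{Strictly object-adapted cellular categories}
\label{sec-cell}

\subsection{Cell data}

We isolate the part of \cite[Definition 2.17]{EL} that will be used. The category is called $\CC^*$ whether or not it is graded.

\begin{defn}\label{def-cell}
A \emph{cell datum} on a $\Bbbk$-linear category $\CC^*$ consists of:
\begin{itemize}
\item A set $\Lambda$ of objects, with a partial order satisfying the descending chain condition.
\item A commutative unital subalgebra $A_\lambda\subset\End(\lambda)$ for each $\lambda\in\Lambda$.
\item For each object $X$ and each $\lambda\in\Lambda$, finite families of morphisms $c_T\co X\to\lambda$ and $c_S\co\lambda\to X$, indexed by $T\in E(X,\lambda)$ and $S\in M(\lambda,X)$.
\end{itemize}
A composition $c_S\,a\,c_T$ with $a\in A_\lambda$ is a \emph{term in cell $\lambda$}. Let $I_{\le\lambda}$ (resp.\ $I_{<\lambda}$) be the span of the terms in cells $\mu\le\lambda$ (resp.\ $\mu<\lambda$). We require:
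\begin{enumerate}
\item Every $f\co X\to Y$ is a finite sum $\sum c_S\,a^\lambda_{S,T}\,c_T$ over $\lambda\in\Lambda$, $S\in M(\lambda,Y)$ and $T\in E(X,\lambda)$, for unique elements $a^\lambda_{S,T}\in A_\lambda$.
\item Each of $E(\lambda,\lambda)$ and $M(\lambda,\lambda)$ has one element, which indexes $1_\lambda$.
\item Each $I_{\le\lambda}$ is a two-sided ideal. Hence so is $I_{<\lambda}=\sum_{\mu<\lambda}I_{\le\mu}$.
\end{enumerate}
The datum is \emph{graded} if $\CC^*$ is graded, all $c_S$ and $c_T$ are homogeneous, and each $A_\lambda$ is a non-negatively graded subalgebra with $A_\lambda^0=\Bbbk$.
\end{defn}

\begin{remark}
Every fibred SOACC has a cell datum, and it is graded when the category is nice in the sense of \cite{EL}. Indeed, (1) and (2) are among the axioms there. In place of (3) one has an antiinvolution preserving each cell, together with the rule $fc_S\in\sum_{S'}c_{S'}A_\lambda+I_{<\lambda}$. If $I_{<\lambda}$ is a two-sided ideal, the rule makes $I_{\le\lambda}$ a left ideal and the antiinvolution makes it two-sided, so (3) follows by induction. An SOACC over a ring $R$ is the case where every $A_\lambda$ equals $R$.
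\end{remark}

\subsection{Cell characters}

\begin{defn}
The \emph{cell module} of $\lambda\in\Lambda$ is the contravariant functor
\[
\Delta_\lambda(X)=\Hom(X,\lambda)/I_{<\lambda}.
\]
It takes values in left $A_\lambda$-modules, and a morphism $f$ acts by $g\mapsto gf$.
\end{defn}

\begin{lemma}\label{lem-free}
The $A_\lambda$-module $\Delta_\lambda(X)$ is free with basis $\{c_T\}_{T\in E(X,\lambda)}$. In particular, $\End(\lambda)/I_{<\lambda}=A_\lambda$. For $\mu\in\Lambda$, one has $\Delta_\lambda(\mu)=0$ unless $\lambda\le\mu$.
\end{lemma}

\begin{proof}
Since $1_\lambda\in I_{\le\lambda}$, any morphism to or from $\lambda$ lies in $I_{\le\lambda}$. So the expansion of $g\co X\to\lambda$ involves only cells $\le\lambda$, and by (2) its terms in cell $\lambda$ have the form $a\,c_T$. Uniqueness of the expansion gives the basis. If $X=\mu$ then $g$ also lies in $I_{\le\mu}$, so the cell $\lambda$ can occur only if $\lambda\le\mu$.
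\end{proof}

For $f\in\End(X)$ we define the \emph{cell character}
\[
\chi_\lambda(f)=\tr_{A_\lambda}\big(f\mid\Delta_\lambda(X)\big)\in A_\lambda .
\]
Rectangular matrices over a commutative ring satisfy $\tr(PQ)=\tr(QP)$, so $\chi_\lambda$ descends to $\Tr(\CC^*)$. For $a\in A_\mu$, Lemma \ref{lem-free} gives
\begin{equation}\label{tri}
\chi_\mu(a)=a,\qquad\qquad\chi_\lambda(a)=0\ \text{ unless }\lambda\le\mu .
\end{equation}

Suppose that the datum is graded. Let $\overline\Delta_\lambda(X(k))$ be $\Delta_\lambda(X)/A_\lambda^{>0}\Delta_\lambda(X)$, with all degrees raised by $k$. This is a graded free $\Bbbk$-module of finite rank, and morphisms of $\CC$ act by maps of degree zero. Therefore
\[
\ch_\lambda(f)=\sum_{j\in\ZM}v^j\,\tr_\Bbbk\big(f\mid\overline\Delta_\lambda(X(k))^j\big),\qquad f\in\End_\CC(X(k)),
\]
defines a $\Bbbk[v^{\pm1}]$-linear map $\Tr(\CC)\to\Bbbk[v^{\pm1}]$. As before,
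\begin{equation}\label{trigr}
\ch_\mu(1_\mu)=1,\qquad\qquad\ch_\lambda(1_\mu)=0\ \text{ unless }\lambda\le\mu .
\end{equation}

\subsection{Decategorification}

\begin{prop}\label{prop-trace}
Let $\CC^*$ have a cell datum.
\begin{enumerate}[(a)]
\item The canonical map $\bigoplus_{\lambda\in\Lambda}A_\lambda\to\Tr(\CC^*)$ is an isomorphism.
\item If the datum is graded, then $\{[1_\lambda]\}_{\lambda\in\Lambda}$ is a $\Bbbk[v^{\pm1}]$-basis of $\Tr(\CC)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) An endomorphism $c_S\,a\,c_T$ in cell $\lambda$ has the same class as $a\,c_T\,c_S\in\End(\lambda)$. By Lemma \ref{lem-free}, the latter is an element of $A_\lambda$ plus terms in lower cells. Induction on $\lambda$ shows that the map is surjective. Now suppose that $\sum_\mu[a_\mu]=0$, where the $a_\mu\in A_\mu$ are not all zero. Choose $\lambda$ maximal with $a_\lambda\ne0$ and apply $\chi_\lambda$. By \eqref{tri} we get $a_\lambda=0$, a contradiction.

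(b) An endomorphism in $\CC$ is a sum of terms $c_S\,a\,c_T$ of degree zero. A term in cell $\lambda$ factors through some shift $\lambda(j)$, and so has the same class as the endomorphism $a\,c_T\,c_S$ of $\lambda(j)$. Since $A^0_\lambda=\Bbbk$, this is a scalar multiple of $1_{\lambda(j)}$ plus degree zero terms in lower cells. By induction the $[1_\lambda]$ span. They are independent as in (a), using $\ch_\lambda$ and \eqref{trigr}.
\end{proof}

This is all that is needed for \eqref{main}, and the reader may pass to Section \ref{sec-hecke}. The next result restates Proposition \ref{prop-trace} in terms of the Chern character, as is done in \cite[Proposition 2.25]{EL}.

\begin{prop}\label{prop-chern}
Let $\CC^*$ have a graded cell datum, and assume that finitely generated projective $\Bbbk$-modules are free (for instance, that $\Bbbk$ is local). Then $\{[\lambda]\}_{\lambda\in\Lambda}$ is a $\ZM[v^{\pm1}]$-basis of $[\dot\CC]$, and the Chern character induces an isomorphism
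\[
[\dot\CC]\ot_\ZM\Bbbk\simto\Tr(\CC).
\]
For an SOACC over $R$ it also induces an isomorphism $[\dot\CC]\ot_{\ZM[v^{\pm1}]}R\simto\Tr(\CC^*)$, where $v$ acts on $R$ by $1$.
\end{prop}

\begin{proof}
By Proposition \ref{prop-trace}, it suffices to prove the claim about the basis. The graded rank of $\overline\Delta_\lambda$ is an additive function on $\dot\CC$, unitriangular as in \eqref{trigr}. So the $[\lambda]$ are independent.

To prove that they span, refine the order on $\Lambda$ to a well-order. This preserves the axioms, because each new ideal is a sum of old ones. For a nonzero object $B$ of $\dot\CC$ we have $1_B\in I_{\le\lambda}$ for some $\lambda$, and we use induction on $\lambda$. Modulo $I_{<\lambda}$, the object $B$ is a summand of a finite sum of shifts of $\lambda$, and $\End(\lambda)=A_\lambda$. Finitely generated graded projective $A_\lambda$-modules are graded free, by the graded Nakayama lemma and our assumption on $\Bbbk$. Hence $B$ is isomorphic modulo $I_{<\lambda}$ to a finite sum $P$ of shifts of $\lambda$.

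Lift the isomorphism and its inverse to $i\co B\to P$ and $p\co P\to B$. As $1_B-pi$ lies in $I_{<\lambda}$, it factors as $B\xrightarrow{y}Z\xrightarrow{x}B$, where $Z$ is a finite sum of shifts of objects $\mu<\lambda$. The equation $pi+xy=1_B$ gives $P\oplus Z\cong B\oplus B'$, where $B'$ is the image of the idempotent
\[
\begin{pmatrix}1-ip&-ix\\-yp&1-yx\end{pmatrix}.
\]
All four entries lie in $I_{<\lambda}$. By induction $[B']$ is in the span, and therefore so is $[B]=[P]+[Z]-[B']$.
\end{proof}

\section{The trace of $\DC$}
\label{sec-hecke}

Let $\hg$ be a realization of $(W,S)$ over $\Bbbk$. As in \cite{EL}, it is subject to the standing assumptions of \cite{EW}, and we assume nothing further about $\Bbbk$. The objects of $\DC^*$ are words $\un x=s_1\cdots s_n$ in $S$, and the tensor product is concatenation. The empty word $\one$ has endomorphism ring $R=\operatorname{Sym}(\hg^*)$, with $\hg^*$ in degree $2$. We let $R$ act on morphisms on the left, by $r\ot f$.

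A subexpression of $\un x$ is a sequence $\eb\in\{0,1\}^n$, and it expresses $\un x^\eb=s_1^{e_1}\cdots s_n^{e_n}\in W$. Its \emph{defect} $d(\eb)$ is a sum over the indices $i$ with $e_i=0$. Such an index contributes $+1$ if right multiplication by $s_i$ lengthens $s_1^{e_1}\cdots s_{i-1}^{e_{i-1}}$, and $-1$ otherwise. Fix a reduced expression $\un w$ for each $w\in W$. We use two facts from \cite{EW}.

\begin{itemize}
\item \emph{Double leaves} (\cite[Theorem 1.1 and \S 6]{EW}, following Libedinsky \cite{Lib}). Each subexpression $\eb$ of $\un x$ expressing $w$ has a light leaf $LL_\eb\co\un x\to\un w$ of degree $d(\eb)$. When $\un x=\un w$ it can be chosen to be the identity, and we make this choice. Let a bar denote the vertical flip. The maps $\overline{LL}_\fb\circ LL_\eb$ with $\un x^\eb=\un y^\fb$ form an $R$-basis of $\Hom(\un x,\un y)$. For each $w$, those with $\un x^\eb\le w$ in the Bruhat order span a two-sided ideal.
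\item \emph{Polynomial forcing} (the defining relation \cite[(5.2)]{EW}). For $s\in S$ and $r\in R$, the difference $1_s\ot r-s(r)\ot1_s$ factors through $\one$.
\end{itemize}

The first fact says that $\DC^*$ has a graded cell datum, with $\Lambda=\{\un w\}\cong W$, with $A_w=R$, and with $E(\un x,w)$ the set of subexpressions of $\un x$ expressing $w$. By Proposition \ref{prop-trace}, the classes $[1_{\un w}]$ form a basis of $\Tr(\DC)$ over $\Bbbk[v^{\pm1}]$, and of $\Tr(\DC^*)$ over $R$.

The Hecke algebra $\HB$ has the standard $\ZM[v^{\pm1}]$-basis $H_w=v^{\ell(w)}T_w$. Put $b_s=H_s+v=v(1+T_s)$. Then $H_wb_s=H_{ws}+v^{\pm1}H_w$, with the plus sign exactly when $ws>w$. Multiplying out one letter at a time gives Deodhar's formula \cite{Deo}:
\begin{equation}\label{deodhar}
b_{\un x}:=b_{s_1}\cdots b_{s_n}=\sum_{\eb}v^{d(\eb)}H_{\un x^\eb}.
\end{equation}
In particular $b_{\un w}$ equals $H_w$ plus a combination of the $H_y$ with $y<w$, so the $b_{\un w}$ form a basis of $\HB$.

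\begin{thm}\label{thm1}
The map $\ch[f]=\sum_w\ch_w(f)H_w$ is an isomorphism of $\Bbbk[v^{\pm1}]$-algebras $\Tr(\DC)\simto\HB\ot_\ZM\Bbbk$. It sends $[1_s]$ to $b_s$.
\end{thm}

\begin{proof}
The sum is finite, since a word has finitely many subexpressions. By Lemma \ref{lem-free} we have $\ch_w(1_{\un x})=\sum_{\un x^\eb=w}v^{d(\eb)}$, so $\ch[1_{\un x}]=b_{\un x}$ by \eqref{deodhar}. Thus $\ch$ takes the basis $\{[1_{\un w}]\}$ to the basis $\{b_{\un w}\}$. It is multiplicative on the spanning set $\{[1_{\un x}]\}$, because $[1_{\un x}][1_{\un y}]=[1_{\un x\,\un y}]$ and $b_{\un x}b_{\un y}=b_{\un x\,\un y}$.
\end{proof}

\begin{remark}
Let $\Bbbk$ be local. Replacing traces by ranks in this proof, and using Proposition \ref{prop-chern}, we recover the isomorphism $[\dot\DC]\cong\HB$. Under it, $\ch^{-1}$ is the Chern character.
\end{remark}

Now we turn to $\DC^*$. The ring $\ZM[W]\ltimes R$ is the free left $R$-module on $W$, with the product determined by $wr=w(r)w$. The twist by $w$ is already visible in the cell $w$:
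\begin{equation}\label{slide}
1_{\un w}\ot r\equiv w(r)\ot1_{\un w}\pmod{I_{<w}}.
\end{equation}
To see this, force $r$ to the left across the letters of $\un w$ in turn. Each error term factors through a word $\un y$ obtained by deleting one letter. Such a word is too short to express $w$, so $\Delta_w(\un y)=0$, which means that every morphism $\un y\to\un w$ lies in $I_{<w}$.

\begin{thm}\label{thm2}
The map $\chi[f]=\sum_w\chi_w(f)\,w$ is an isomorphism of rings $\Tr(\DC^*)\simto\ZM[W]\ltimes R$. It is the identity on $R$ and sends $[1_s]$ to $1+s$.
\end{thm}

\begin{proof}
The map $\chi$ is left $R$-linear, and Lemma \ref{lem-free} gives
\[
\chi[1_{\un x}]=\sum_\eb\un x^\eb=(1+s_1)\cdots(1+s_n).
\]
So $\chi[1_{\un w}]$ is $w$ plus a combination of smaller elements. Hence $\chi$ takes an $R$-basis to an $R$-basis, and is bijective.

The ring $\Tr(\DC^*)$ is generated by the classes $[1_{\un y}]$ and $[r]$. It therefore remains to check that $\chi(tu)=\chi(t)\chi(u)$ for all $t$, when $u$ is one of these classes. For $u=[1_{\un y}]$, left $R$-linearity reduces us to $t=[1_{\un x}]$, and the displayed formula applies. For $u=[r]$, let $t=[f]$ with $f\in\End(\un x)$. For any $g\co\un x\to\un w$, the interchange law and \eqref{slide} give
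\[
g\circ(f\ot r)=(1_{\un w}\ot r)\circ gf\equiv w(r)\ot gf\pmod{I_{<w}}.
\]
Thus $\chi_w(f\ot r)=\chi_w(f)\,w(r)$, and $\chi[f\ot r]=\sum_w\chi_w(f)\,w(r)\,w=\chi[f]\,r$.
\end{proof}

\begin{ex}
The word $s$ has two nonzero cell modules, each of rank one. The module $\Delta_1(s)$ is spanned by the dot, and $\Delta_s(s)$ by the identity. Accordingly $\chi[r\ot1_s]=r+rs$, while $\chi[1_s\ot r]=r+s(r)s=(1+s)r$.
\end{ex}

The trace also acts on the center $Z=\End(\one)$, by closing up an endomorphism around a diagram without boundary. Here $Z(\DC^*)=R$, while $Z(\DC)=\Bbbk$, on which $v$ acts by $1$.

\begin{thm}\label{thm3}
Under the isomorphisms above, $Z(\DC)$ is the sign representation, on which each $T_s$ acts by $-1$. The $\ZM[W]\ltimes R$-module $Z(\DC^*)$ is induced from the sign representation of $W$.
\end{thm}

\begin{proof}
The class $[1_s]$ sends $1\in Z$ to an empty circle, which vanishes by the needle relation of \cite{EW}. So $v(1+T_s)$ kills $1\in Z(\DC)$, and $1+s$ kills $1\in Z(\DC^*)$. The first statement follows. We also obtain a module map $(\ZM[W]\ltimes R)\ot_{\ZM[W]}\mathrm{sgn}\to R$. Polynomials act by multiplication, so this map is $r\ot1\mapsto r$, a bijection.
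\end{proof}

\end{document}
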